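\documentclass[a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\dr}{\partial}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\II}{I\hspace{-0.1cm}I}
\newcommand{\III}{I\hspace{-0.1cm}I\hspace{-0.1cm}I}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ric}{\operatorname{ric}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\Hb}{\overline{H}}
\newcommand{\Sigmat}{\tilde{\Sigma}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pg}[1]{\paragraph{#1}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{df}[prop]{Definition}

\newenvironment{thn}[1]{\par\medskip\noindent{\bf Theorem #1.}\ \itshape}{\par\medskip}

\begin{document}

\title{Hyperbolic manifolds with prescribed horospherical metric:\\
a short proof}
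\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Schlenker showed that a hyperbolic 3-manifold with convex boundary is
determined by the metric $I+2\II+\III$ on its boundary, and he
characterized the metrics which occur. We give a short proof of this
theorem, and of its versions for spheres in $H^n$ and for equivariant
surfaces. The local part comes down to differentiating two linear
equations in Minkowski space. Embeddedness follows from maximizing a
function on the set of double points of the normal flow. The only deep
input is the Ahlfors-Bers theorem, which is already needed to state the
result. We also show that one hypothesis, in the statement on immersed
surfaces, has to be made more precise.

\bigskip
\begin{center}{\bf R\'esum\'e}\end{center}

Schlenker a montr\'e qu'une vari\'et\'e hyperbolique de dimension $3$ \`a
bord convexe est d\'etermin\'ee par la m\'etrique $I+2\II+\III$ de son bord,
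et il a caract\'eris\'e les m\'etriques obtenues. Nous en donnons une preuve
courte. La partie locale consiste \`a d\'eriver deux \'equations lin\'eaires
dans l'espace de Minkowski; la partie globale est un principe du maximum
sur les points doubles du flot normal.
\end{abstract}

\pg{Boundary data for hyperbolic metrics}
A smooth convex sphere in $H^3$ is determined by its induced metric, which
can be any metric of curvature $K>-1$. This goes back to Aleksandrov and
Pogorelov \cite{Po}, and it extends to hyperbolic 3-manifolds with convex
boundary \cite{Sch06}. Both results are hard. In \cite{Sch01}, Schlenker
found that the problem becomes much more tractable if one prescribes
instead the {\bf horospherical metric}
$$ I^*=I+2\II+\III~. $$
Our purpose is to prove his theorems by as short a route as possible.

\pg{Spheres}
Hypersurfaces are smooth and come with a unit normal. We call them
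{\bf convex} if their principal curvatures are positive, and
{\bf H-convex} if their principal curvatures are larger than $-1$. The
answer is expressed by comparing a metric $h$, at each point, with the
conformal metric of curvature $1$ which agrees with it to first order
there. The Hessian of the logarithmic conformal factor is a self-adjoint
operator $A$. The metric is {\bf H-admissible} if the eigenvalues of $A$
are positive, and {\bf C-admissible} if they are in $(0,1)$; see definition
\ref{adm}.

\begin{thn}{\ref{spheres}}
A smooth metric on $S^{n-1}$, $n\geq 3$, is the horospherical metric of an
H-convex immersion (resp.\ a convex embedding) in $H^n$ if and only if it
is conformal to $\can_{S^{n-1}}$ and H-admissible (resp.\ C-admissible).
The immersion is unique up to isometries of $H^n$.
\end{thn}

This contains theorems 5.1 and 5.2 of \cite{Sch01}. Equivariant surfaces
are treated in theorem \ref{equiv}.

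\pg{Manifolds with boundary}
The main result of \cite{Sch01} is its theorem 6.2. Let $M$ be a compact,
connected, oriented 3-manifold with non-empty boundary, whose interior
admits a convex co-compact hyperbolic metric. Given such a metric, $\dr M$
is the boundary at infinity. An H-convex immersion of $\dr M$ in the
interior will be called {\bf peripheral} if it can be deformed to the
boundary at infinity through H-convex immersions (definition \ref{periph}).

\begin{thn}{\ref{main}}
Let $h$ be a smooth metric on $\dr M$.
\begin{enumerate}
\item There are a convex co-compact metric $g$ on $M$ and a peripheral
H-convex immersion $\phi$ of $\dr M$ with horospherical metric $h$ if and
only if $h$ is H-admissible. The pair $(g,\phi)$ is unique up to isotopy.
\item There is a hyperbolic metric $g$ on $M$ for which $\dr M$ is convex,
with horospherical metric $h$, if and only if $h$ is C-admissible. It is
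unique up to isotopy.
\end{enumerate}
\end{thn}

In \cite{Sch01}, the deformation in the first point is only said to go
through immersions. If arbitrary immersions are allowed, the uniqueness
statement is false: section 5 has an explicit counterexample. We therefore
require that they remain H-convex, as they do for the surface constructed
in \cite{Sch01}. The second point needs no change.

\pg{Earlier work}
The surface with a given horospherical metric is the envelope of
horospheres introduced by Epstein \cite{Eps}, who studied it through an
explicit parametrization. Schlenker's proof develops the geometry of the
space of horospheres, seen inside de Sitter space, with its hyperplanes,
connections and second fundamental forms. Espinar, G\'alvez and Mira
\cite{EGM} identify this space with the light cone, give a representation
formula in terms of a support function, and relate the curvatures to the
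Schouten tensor. Bridgeman and Bromberg \cite{BB} construct the surface from
the Osgood-Stowe differential, the Gauss-Codazzi equations and Bonnet's
theorem.

That the surface is embedded when $h$ is C-admissible is stated without
proof in \cite{Sch01}. It does not follow from local convexity alone, as
the example in section 5 also shows. The closest results we know are a
criterion of Smith \cite[lemma 7.4]{Smi} for complete convex hypersurfaces
in $H^n$, proved by sliding hyperplanes, and the results of Bonini, Espinar
and Qing \cite{BEQ} on embeddedness after a long normal flow.

\pg{The proof given here}
It rests on two short arguments. The first is lemma \ref{key}. We work in
the light cone as in \cite{EGM}, and use the second null normal, as
\cite{LTW} do in a Lorentzian setting. But we never compute the surface. The
equations which define it are exactly those in the definition of
admissibility, and differentiating them gives its shape operator. The
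results of section 1 are thus known, and only their derivation is shortened.
The second is lemma \ref{collar}, a variant of the classical first contact
arguments, which proves embeddedness in a few lines, directly in $M$ and in
all cases at once.

As in \cite{Sch01}, we quote the Ahlfors-Bers theorem, or uniformization in
the case of surfaces in $H^3$. This cannot be avoided: admissibility is
defined by means of that theorem, and theorem \ref{main} implies it (see
section 5).

\section{Hypersurfaces and the light cone}

This section contains the whole local theory. Throughout, $n\geq 3$ and $E$
is the identity operator.

\pg{Round metrics}
Let $H^n$ be the future unit hyperboloid in the Minkowski space
$\R^{n+1}_1$, and $C$ the future light cone. Write $[v]$ for the ray spanned
by $v$. The rays through $H^n\cup C$ form the closed ball
$\Hb^n=H^n\cup S^{n-1}$ of the projective model. For a map $\xi$ with values
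in $C$ we have $\la\xi,\xi\ra=0$ and $\la\xi,d\xi\ra=0$, so that, for any
positive function $f$:
\begin{equation}\label{scale}
\la d(f\xi),d(f\xi)\ra=f^2\la d\xi,d\xi\ra~.
\end{equation}
For $y\in H^n$, the section $\{v\in C~|~\la y,v\ra=-1\}$ is the unit sphere
of $y^\perp$ translated by $y$. It defines a metric of curvature $1$ on
$S^{n-1}$, and by (\ref{scale}) all those metrics are conformal. We call
them {\bf round}. Conformal diffeomorphisms of $S^{n-1}$ come from
isometries of $H^n$, so every conformal metric of curvature $1$ on $S^{n-1}$
is round.

\pg{Admissible metrics}
Let $(S,h)$ be a Riemannian manifold of dimension $n-1$, and
$G:S\to S^{n-1}$ a conformal local diffeomorphism. By (\ref{scale}), there
is a unique map $\xi:S\to C$ such that
\begin{equation}\label{lift}
[\xi]=G~,\qquad \la d\xi,d\xi\ra=h~.
\end{equation}

\begin{df}\label{adm}
For $p\in S$, let $u_p$ be the function on $S$ such that $e^{-2u_p}h$ is the
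pull-back by $G$ of a round metric, and that $u_p$ and $du_p$ vanish at $p$.
Let $h(A_p\cdot,\cdot)$ be the Hessian of $u_p$ at $p$. Relative to $G$, the
metric $h$ is {\bf H-admissible} if the eigenvalues of $A$ are everywhere
positive, and {\bf C-admissible} if they are everywhere in $(0,1)$.
\end{df}

Composing $G$ with an isometry of $H^n$ does not change $A$. The definition
is justified by the next lemma.

\begin{lemma}\label{key}
There is a unique map $x:S\to H^n$ such that
\begin{equation}\label{env}
\la x,\xi\ra=-1~,\qquad \la x,d\xi\ra=0~,
\end{equation}
and it is smooth. The function $u_p$ exists and is unique, and
$dx=d\xi\circ A$.
\end{lemma}

\begin{proof}
At each point, the orthogonal complement of $d\xi(TS)$ is a Lorentzian plane
$V$ which contains $\xi$. Let $\eta$ be the null vector of $V$ with
$\la\xi,\eta\ra=-1$. The solutions of (\ref{env}) are the vectors
$a\xi+\eta$, of square norm $-2a$. So exactly one is in $H^n$, namely
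$x=\xi/2+\eta$.

By (\ref{scale}), $e^{-2u}h$ is the pull-back of the round metric of $y$ if
and only if $u=\log(-\la y,\xi\ra)$. This function and its differential
vanish at $p$ exactly when $y$ solves (\ref{env}) at $p$. Hence
$u_p=\log(-\la x(p),\xi\ra)$.

Now differentiate (\ref{env}). The first equation gives $\la dx,\xi\ra=0$.
Since also $\la dx,x\ra=0$, and $x,\xi$ span $V$, the map $dx$ takes its
values in $d\xi(TS)$. The second gives, at $p$ and in any local coordinates:
$$ \la \dr_ix,\dr_j\xi\ra=-\la x,\dr_i\dr_j\xi\ra=\dr_i\dr_ju_p
=\la d\xi(A\dr_i),\dr_j\xi\ra~. $$
Therefore $dx=d\xi\circ A$.
\end{proof}

\pg{Prescribing the Gauss map and the metric}
Let $x:S\to H^n$ now be any immersion, with unit normal $N$. Its shape
operator $B$ is defined by $dN=dx\circ B$, and $\II=I(B\cdot,\cdot)$,
$\III=I(B\cdot,B\cdot)$. The normal ray from $x(p)$ ends at $[x+N](p)$, and
$[x+N]$ is the {\bf Gauss map}. We have
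\begin{equation}\label{gauss}
d(x+N)=dx\circ(E+B)~,\qquad \la d(x+N),d(x+N)\ra=I^*~.
\end{equation}
If $x$ is H-convex, $I^*$ is thus a Riemannian metric, and by (\ref{scale})
the Gauss map is a conformal local diffeomorphism for $I^*$.

\begin{prop}\label{local}
There is an H-convex (resp.\ convex) immersion of $S$ in $H^n$ with Gauss
map $G$ and horospherical metric $h$ if and only if $h$ is H-admissible
(resp.\ C-admissible) relative to $G$. The immersion and its normal are then
unique.
\end{prop}

\begin{proof}
Let $(x,N)$ be such an immersion. By (\ref{gauss}), $x+N$ is the solution
$\xi$ of (\ref{lift}), and $x$ satisfies (\ref{env}). So $x$ is the map of
lemma \ref{key}, $N=\xi-x$, and $A=(E+B)^{-1}$.

Conversely, if $A$ is invertible, the map $x$ of lemma \ref{key} is an
immersion. By (\ref{env}), $N=\xi-x$ is a unit vector orthogonal to $x$ and
to $dx(TS)=d\xi(TS)$. So it is a unit normal, the Gauss map is $G$, $I^*=h$,
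and again $A=(E+B)^{-1}$.

Finally, $k\mapsto 1/(1+k)$ maps $(-1,\infty)$ onto $(0,\infty)$, and
$(0,\infty)$ onto $(0,1)$.
\end{proof}

\section{Convex hypersurfaces are embedded}

We now follow the normal rays up to infinity, first in $H^n$ and then in a
quotient.

\pg{The normal flow}
For an immersion $x:S\to H^n$ with normal $N$, set
$$ F:S\times[0,1]\to\Hb^n~,\qquad F(p,s)=[x(p)+sN(p)]~. $$
For $s<1$ this is the point at distance $\operatorname{artanh}s$ along the
normal ray, and $F(\cdot,1)$ is the Gauss map.

\begin{lemma}\label{flow}
If $x$ is H-convex (resp.\ convex), then $dF$ is everywhere invertible. The
levels $F(\cdot,s)$, $s<1$, with the normal pointing towards increasing $s$,
are H-convex (resp.\ convex).
\end{lemma}

\begin{proof}
We have $d(x+sN)=dx\circ(E+sB)+N\,ds$, and $E+sB$ is invertible for
$s\in[0,1]$. Together with $x+sN$, the image of this differential spans
$\R^{n+1}_1$, whence the first point. The level $s$ is
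$(x+sN)/\sqrt{1-s^2}$, with normal $(sx+N)/\sqrt{1-s^2}$. A principal
curvature $k$ thus becomes $(k+s)/(1+sk)$, which is larger than $-1$ if
$k>-1$ and positive if $k>0$.
\end{proof}

\pg{Convex co-compact manifolds}
A {\bf convex co-compact structure} on a compact connected $n$-manifold $M$
with boundary is an atlas of open charts in $\Hb^n$, sending $\dr M$ to
$S^{n-1}$, whose transition maps are isometries of $H^n$. This is the usual
notion. Indeed the hyperbolic metric on the interior is complete because $M$
is compact, and the developing map identifies $M$ with
$(H^n\cup\Omega)/\Gamma$, where $\Gamma$ is a torsion-free discrete group
and $\Omega$ is its domain of discontinuity. The boundary
$\dr M=\Omega/\Gamma$ inherits a conformal structure ``at infinity''.

Let $\Sigma$ be a union of components of $\dr M$, and $\Omega_\Sigma$ its
preimage in $\Omega$. An immersion $\phi$ of $\Sigma$ in the interior of $M$
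is {\bf normalized} if, for each $p$, the normal ray from $\phi(p)$ ends at
$p$. Lifting the rays, we see that normalized immersions are the quotients
of the $\Gamma$-equivariant immersions $\Omega_\Sigma\to H^n$ whose Gauss
map is the inclusion. Their normal flow descends to a map
$F:\Sigma\times[0,1]\to M$, with $F(p,1)=p$.

\begin{cor}\label{quot}
A metric $h$ on $\Sigma$ is the horospherical metric of a normalized
H-convex (resp.\ convex) immersion if and only if it is in the conformal
class at infinity and its lift is H-admissible (resp.\ C-admissible)
relative to the inclusion of $\Omega_\Sigma$ in $S^{n-1}$. This immersion is
unique; we call it $\phi_h$.
\end{cor}

\begin{proof}
The Gauss map is conformal for $I^*$, so $h$ has to be in the conformal
class at infinity. Then apply proposition \ref{local} to $\Omega_\Sigma$.
The solution is equivariant because it is unique.
\end{proof}

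\pg{Double points}
The global part of the proof is the following statement.

\begin{lemma}\label{collar}
The normal flow $F:\Sigma\times[0,1]\to M$ of a normalized convex immersion
is an embedding.
\end{lemma}

\begin{proof}
Let $Z$ be the set of pairs $(a,b)$ of distinct points of
$\Sigma\times[0,1]$ with $F(a)=F(b)$. Since $F$ is locally injective, $Z$ is
compact. Suppose that it is not empty, and choose $(a,b)\in Z$ maximizing
$s(a)+s(b)$. Only the level $s=1$ meets $\dr M$, and $F$ is injective on it,
so $s(a)<1$ and $s(b)<1$.

The levels through $a$ and $b$ give two pieces of convex hypersurfaces
through $F(a)=F(b)$. As $n\geq 3$, some geodesic $c$ is tangent to both at
$c(0)=F(a)$. By convexity, for small $r\neq 0$, the point $c(r)$ is strictly
on the outer side of both pieces. This means that $c(r)=F(a')=F(b')$, with
$a'$ close to $a$, $b'$ close to $b$, $s(a')>s(a)$ and $s(b')>s(b)$. Then
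$(a',b')\in Z$, which contradicts maximality. So $F$ is an injective
immersion of a compact manifold.
\end{proof}

\section{Spheres and equivariant surfaces}

The statements in $H^n$ follow as soon as the Gauss map is identified. This
section is not used in the next one.

\pg{Spheres in $H^n$}
If $h$ is conformal to $\can_{S^{n-1}}$, admissibility is taken relative to
any conformal diffeomorphism from $(S^{n-1},h)$ to the sphere at infinity.
For $n=3$, every $h$ is conformal to $\can_{S^2}$, by uniformization.

\begin{thm}\label{spheres}
A smooth metric $h$ on $S^{n-1}$, $n\geq 3$, is the horospherical metric of
an H-convex immersion (resp.\ a convex embedding) in $H^n$ if and only if it
is conformal to $\can_{S^{n-1}}$ and H-admissible (resp.\ C-admissible). The
immersion is unique up to isometries of $H^n$.
\end{thm}

\begin{proof}
The Gauss map of an H-convex sphere is a conformal covering of $S^{n-1}$,
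hence a conformal diffeomorphism. Two conformal diffeomorphisms from
$(S^{n-1},h)$ to the sphere at infinity differ by an isometry of $H^n$. Now
use proposition \ref{local}, and lemma \ref{collar} with $M=\Hb^n$.
\end{proof}

For $n\geq 4$, admissibility can be read on the Ricci and scalar curvatures
$\ric_h$ and $S_h$. The formula for a conformal change of metric
\cite[1.159]{Be}, applied at $p$ to $u_p$, gives
$\ric_h=(n-2-\tr A)h-(n-3)h(A\cdot,\cdot)$. Taking the trace to eliminate
$\tr A$:
$$ 2(n-2)\ric_h-S_hh=(n-2)(n-3)\,h((E-2A)\cdot,\cdot)~. $$
So $h$ is H-admissible when the eigenvalues of the left-hand side are less
than $(n-2)(n-3)$, and C-admissible when their absolute values are. These
are the conditions of \cite[theorem 5.1]{Sch01}.

\pg{Equivariant surfaces}
Let $\Sigma$ be a closed oriented surface of genus at least $2$, with a
metric $h$. Admissibility is taken relative to a conformal diffeomorphism
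from the universal cover $\Sigmat$ to a round disc $D\subset S^2$. This map
is unique up to isometries of $H^3$. It conjugates the action of
$\pi_1\Sigma$ to that of a Fuchsian group $\Gamma$, which preserves the
plane bounded by $\dr D$. (In \cite[definition 5.3]{Sch01}, ``hemisphere''
should be read as ``round disc''.)

\begin{thm}\label{equiv}
The metric $h$ is the horospherical metric of an equivariant H-convex
immersion of $\Sigmat$ in $H^3$ whose Gauss map is a diffeomorphism onto a
round disc if and only if it is H-admissible. It is the horospherical metric
of an equivariant convex embedding whose representation preserves a plane if
and only if it is C-admissible. In both cases the solution is unique up to
isometries of $H^3$.
\end{thm}

\begin{proof}
Apply corollary \ref{quot} and lemma \ref{collar} to the boundary component
$D/\Gamma$ of the Fuchsian manifold of $\Gamma$. It only remains to check
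that, if $x$ is a convex embedding, equivariant under a representation
$\rho$ which preserves a plane $P$, then its Gauss map $G$ is a
diffeomorphism onto a round disc.

If $\rho(\gamma_k)\to 1$ then $x(\gamma_kp)\to x(p)$, so $\gamma_kp\to p$
and $\gamma_k=1$ for large $k$. Thus $\rho$ is discrete and faithful. Its
image, a closed surface group, acts co-compactly on $P$, and its limit set
is $\dr P$. Moreover $x$ is proper, so its image bounds a closed, connected,
locally convex set, which is therefore convex. Distinct normal rays of a
convex set are not asymptotic, so $G$ is injective. The tangent plane at
$x(p)$ separates $G(p)$ from the orbit of $x(p)$, so $G(p)\notin\dr P$.
Hence $G$ takes its values in one of the two discs bounded by $\dr P$. It is
onto this disc, since the quotient map is a local diffeomorphism from a
closed surface to a connected one.
\end{proof}

The condition on the Gauss map in the first sentence is absent from
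\cite[theorem 5.4]{Sch01}. We explain in section 5 why it cannot be dropped.

\section{Hyperbolic manifolds with boundary}

Here $M$ is a compact, connected, oriented 3-manifold with non-empty
boundary, which admits a convex co-compact structure. We use the same letter
for such a structure and for its metric.

\pg{Admissible metrics on $\dr M$}
We need the Ahlfors-Bers theorem \cite{AB}, in the form which results from
the work of Bers, Kra, Marden \cite{Mar} and Maskit; see \cite[theorem
2.5]{BJM}. Orientability is used nowhere else in this section.

\begin{thm}[Ahlfors-Bers]\label{AB}
Each conformal structure on $\dr M$ is the structure at infinity of a convex
co-compact structure on $M$. The latter is unique up to a diffeomorphism of
$M$ which is isotopic to the identity and fixes $\dr M$ pointwise.
\end{thm}

It is usually stated as a bijection between isotopy classes of convex
co-compact metrics and the Teichm\"uller space of $\dr M$. The
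diffeomorphism which this provides restricts to a conformal map of $\dr M$
isotopic to the identity. That map is the identity unless $M$ is a ball or a
solid torus, and in those two cases it can be corrected by an isometry.

For a metric $h$ on $\dr M$, let $g_h$ be the structure given by theorem
\ref{AB} for the conformal class of $h$. It identifies $M$ with
$(H^3\cup\Omega)/\Gamma$. We call $h$ {\bf H-admissible} or
{\bf C-admissible} if its lift to $\Omega$ is so, relative to the inclusion
$\Omega\subset S^2$. This is definition 6.1 of \cite{Sch01}.

\pg{Peripheral immersions}
Fix a convex co-compact structure on $M$.

\begin{df}\label{periph}
An H-convex immersion $\phi$ of $\dr M$ in the interior of $M$ is
{\bf peripheral} if there is a $C^1$-continuous family
$(\phi_t)_{t\in[0,1]}$ of co-oriented immersions of $\dr M$ in $M$ such that
$\phi_0=\phi$, $\phi_t$ is an H-convex immersion in the interior for $t<1$,
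and $\phi_1$ is the inclusion of $\dr M$, co-oriented outwards.
\end{df}

\begin{lemma}\label{norm}
A normalized H-convex immersion of $\dr M$ is peripheral. Conversely, a
peripheral immersion becomes normalized when it is pulled back, together
with the structure, by a suitable diffeomorphism of $M$ isotopic to the
identity.
\end{lemma}

\begin{proof}
For the first point, take $\phi_t=F(\cdot,t)$ and use lemma \ref{flow}.

For the second, lift $(\phi_t)$ to equivariant maps
$\Omega\to H^3\cup\Omega$ ending with the inclusion. Let $G_t:\Omega\to S^2$
be their Gauss maps for $t<1$, and let $G_1$ be the inclusion. These are
equivariant local diffeomorphisms. They depend continuously on $t$, also at
$t=1$, because the cap which the tangent plane cuts from $\Hb^3$ contains
the normal ray and shrinks to a point.

The set of $t$ such that $G_t(\Omega)\subset\Omega$ contains $1$. It is
open, since $\Omega$ is open and $\Omega/\Gamma$ is compact. Its complement
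is open too, since a value taken by a local diffeomorphism is also taken by
all nearby continuous maps. So this set is $[0,1]$, and $G_0$ descends to a
covering of $\dr M$ by itself which is homotopic to the identity. Such a
covering is a diffeomorphism and, $\dr M$ being a closed surface, it is
isotopic to the identity. Extend the isotopy to $M$, and pull back by the
resulting diffeomorphism.
\end{proof}

\pg{Existence and uniqueness}
We can now prove the main theorem.

\begin{thm}\label{main}
Let $h$ be a smooth metric on $\dr M$.
\begin{enumerate}
\item There are a convex co-compact metric $g$ on $M$ and a peripheral
H-convex immersion $\phi$ of $\dr M$ with horospherical metric $h$ if and
only if $h$ is H-admissible. The pair $(g,\phi)$ is unique up to a
diffeomorphism of $M$ isotopic to the identity.
\item There is a hyperbolic metric $g$ on $M$ for which $\dr M$ is convex,
with horospherical metric $h$, if and only if $h$ is C-admissible. It is
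unique up to a diffeomorphism of $M$ which is isotopic to the identity and
fixes $\dr M$ pointwise.
\end{enumerate}
\end{thm}

\begin{proof}
(1) If $h$ is H-admissible, $(g_h,\phi_h)$ is a solution by corollary
\ref{quot} and lemma \ref{norm}. Conversely, let $(g,\phi)$ be a solution.
By lemma \ref{norm} we can suppose that $\phi$ is normalized. The conformal
structure at infinity of $g$ is then that of $h$, so by theorem \ref{AB} we
can also suppose that $g=g_h$. Corollary \ref{quot} now shows that $h$ is
H-admissible and that $\phi=\phi_h$.

(2) Suppose that $h$ is C-admissible. By lemma \ref{collar}, the normal flow
$F$ of $\phi_h$ is a collar of $\dr M$ in $(M,g_h)$. So
$M_s=M\setminus F(\dr M\times(s,1])$ is a compact submanifold for each
$s\in[0,1]$. Shrinking the collar gives an isotopy of diffeomorphisms
$j_s:M\to M_s$, with $j_1$ the identity and $j_s=F(\cdot,s)$ on $\dr M$. The
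boundary of $M_0$ is the convex surface $\phi_h$, with its exterior normal.
Hence $j_0^*g_h$ is a solution.

Conversely, let $g$ be a solution. Attach $\dr M\times[0,1]$ to $M$ along
$\dr M\times\{0\}$. By lemma \ref{flow}, the normal flows of small pieces of
$\dr M$ are charts which extend $g$ to a convex co-compact structure on the
resulting manifold $M'$. Stretching a collar gives an isotopy of
diffeomorphisms $k_s:M\to M\cup(\dr M\times[0,s])$, with $k_0$ the identity
and $k_s(p)=(p,s)$ on $\dr M$. When $\dr M'$ is identified with $\dr M$ by
$k_1$, the inclusion of $\dr M$ in $M'$ is a normalized convex immersion. So
the conformal structure at infinity is that of $h$, and theorem \ref{AB}
gives an isometry $f:M'\to(M,g_h)$ such that $f\circ k_1$ fixes $\dr M$
pointwise and is isotopic to the identity.

By corollary \ref{quot}, $h$ is C-admissible and $f|_{\dr M}=\phi_h$. As $f$
preserves normal rays, $f(p,s)=F(p,s)$. The maps $j_s^{-1}\circ f\circ k_s$
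are therefore diffeomorphisms of $M$ which fix $\dr M$ pointwise. For $s=0$
we get an isometry from $g$ to $j_0^*g_h$, and for $s=1$ we get
$f\circ k_1$, which is isotopic to the identity.
\end{proof}

\section{Further remarks}

\pg{The role of the Ahlfors-Bers theorem}
In the proof of lemma \ref{key}, $d\eta=d\xi\circ(A-E/2)$. Replacing $h$ by
$e^{2t}h$ multiplies $\xi$ by $e^t$ and $\eta$ by $e^{-t}$, so it multiplies
$A-E/2$ by $e^{-2t}$. On a compact quotient, $e^{2t}h$ is thus C-admissible
for large $t$, relative to any given $G$. In particular, two convex
co-compact structures with the same conformal structure at infinity contain
normalized convex surfaces with the same horospherical metric, and every
conformal class contains C-admissible metrics. So theorem \ref{main} gives
back both existence and uniqueness in the Ahlfors-Bers theorem.

\pg{Deformations through arbitrary immersions}
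Let $M$ be a solid torus. For $\ell>0$, its interior carries the convex
co-compact metric
$$ g_\ell=dr^2+\sinh^2(r)\,d\theta^2+\ell^2\cosh^2(r)\,dz^2~,\qquad
\theta\in\R/2\pi\Z~,\quad z\in\R/\Z~, $$
whose core geodesic has length $\ell$. For $R>0$ and an integer $m\geq 1$,
the immersion $\phi_{R,m}(\theta,z)=(R,m\theta,z)$ is convex, and its
horospherical metric is $e^{2R}(m^2d\theta^2+\ell^2dz^2)$. The pairs
$(g_3,\phi_{R,3})$ and $(g_1,\phi_{R+\log 3,1})$ therefore have the same
horospherical metric, although $g_3$ and $g_1$ are not isometric.

Yet both surfaces can be deformed to the boundary at infinity through
immersions. This is clear when $m=1$. The maps $\phi_{R,3}$ and $\phi_{R,1}$
are homotopic. In the product trivialization of $T(D^2\times S^1)$, their
unit tangent frames are given by the rotations of angles $3\theta$ and
$\theta$ about the $z$ direction, which are homotopic because
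$\pi_1SO(3)=\Z/2\Z$. By the Smale-Hirsch theorem \cite{Hi}, immersions of a
surface in a 3-manifold whose differentials are homotopic through injective
bundle maps are regularly homotopic. So uniqueness fails in the first point
of theorem \ref{main} if the H-convexity of the $\phi_t$ is omitted.

\pg{Other equivariant immersions}
A closed surface of genus at least $2$ carries projective structures with
Fuchsian holonomy whose developing map is not injective \cite{Go}. Let $h$
be a conformal metric for one of them. For large $t$, the metric $e^{2t}h$
is H-admissible relative both to this developing map and to the
uniformization. Proposition \ref{local} then gives two equivariant H-convex
immersions which have the same horospherical metric and are not congruent,
and both representations preserve a plane. This is the reason for the
condition on the Gauss map in theorem \ref{equiv}.

\end{document}
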